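\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\jj}{\vee}
\newcommand{\mm}{\wedge}
\newcommand{\es}{\varnothing}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{\,#1\mid#2\,\}}
\newcommand{\pt}[1]{\langle#1\rangle}
\newcommand{\two}{\mathbf{2}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\tpi}{\widetilde{\pi}}
\newcommand{\jz}{$\set{\jj,0}$}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Conc}{Con_c}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Sub}{Sub}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{main}{Theorem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
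\newtheorem{problem}{Problem}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Lattices with permutable congruences]
{Representability by lattices with\\ permutable congruences is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Lattice, semilattice, congruence, permutable, congruence-splitting,
lifting, condensate, Schmidt's condition, undecidability}
\subjclass[2020]{06B10, 06A12, 03D35}

\begin{abstract}
J.~T\r uma and F.~Wehrung asked whether one can decide if a given cube of finite
distributive semilattices has a lifting, with respect to the $\Conc$ functor, by
lattices with permutable congruences. We prove that one cannot. In fact, the cubes
that can be lifted by \emph{finite} lattices with permutable congruences are
recursively inseparable from those that cannot be lifted by any lattices with
\emph{almost} permutable congruences. This holds for cubes of unit-preserving maps
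with bottom $\two$ and a single non-Boolean vertex. Without that vertex, liftability
by lattices with permutable congruences is decidable in polynomial time.

We draw two consequences for single semilattices. Representability by a lattice with
permutable congruences is undecidable for an explicit family of semilattices of
cardinality $\aleph_2$. Furthermore, there is a locally finite lattice with permutable
congruences whose congruence semilattice fails Schmidt's condition and is not that of
any sectionally complemented, or even congruence-splitting, lattice. It has
$\aleph_2$ elements, which is optimal.
\end{abstract}

\maketitle

\section*{Introduction}

The compact congruences of a lattice $L$ form a distributive \jz-semilattice,
$\Conc L$. Every distributive \jz-semilattice with at most $\aleph_1$ elements arises
in this way, with $L$ relatively complemented with zero \cite{GLW}. Dilworth's
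Congruence Lattice Problem, which asked whether all of them arise, was answered
negatively by F.~Wehrung \cite{CLP}, and P.~R\r u\v zi\v cka \cite{Ruz} brought the
size of the counterexample down to $\aleph_2$.

The main representation theorems of the subject produce lattices with
\emph{permutable} congruences, see the survey \cite{Surv}. J.~T\r uma and F.~Wehrung
\cite{TW} showed that such lattices do not represent all semilattices of the form
$\Conc L$. They also found a finite counterpart of this failure: a \emph{cube}, that
is, a diagram indexed by $\two^3$, of finite Boolean semilattices with no lifting by
lattices with permutable congruences. Two of the questions that they left open are the
following.
\begin{itemize}
\item Is it decidable whether a cube of finite distributive \jz-semilattices has a
lifting by lattices with permutable congruences? This is one half of
\cite[Problem~3]{TW}; the other half concerns arbitrary lattices and is not treated
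here.
\item What are the congruence lattices of lattices with permutable congruences? This
is \cite[Problem~4]{TW}, where E.~T. Schmidt's sufficient condition for
representability \cite{Schm} is proposed as a first approach.
\end{itemize}

Later work extended the negative results to arbitrary congruence-permutable algebras
\cite{RTW} and to lattices with $m$-permutable congruences \cite{Plos}, produced a
finite diagram with no lifting by lattices at all \cite{Bowtie}, and developed a
general passage from diagrams to objects \cite{Gill,GW}. To our knowledge, both
questions have remained open. We answer the first one.

\begin{main}\label{T:cube}
No recursive set of cubes of finite distributive \jz-semilattices contains every cube
that has a lifting by finite lattices with permutable congruences, and omits every cube
that has no lifting by lattices with almost permutable congruences.

In particular, it is undecidable whether a cube has a lifting by lattices with
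permutable congruences. The same holds for finite liftings, and for almost permutable
congruences.
\end{main}

A cube $\DD$ determines, by an explicit formula, a distributive \jz-semilattice
$\DD[\omega_2]$ with at most $\aleph_2$ elements, see Section~\ref{S:Cond}. The next
result shows that no answer to the second question can be effective, even on these
semilattices.

\begin{main}\label{T:object}
It is undecidable whether, for a given cube $\DD$ of finite distributive
\jz-semilattices, $\DD[\omega_2]$ is isomorphic to $\Conc L$ for some lattice $L$ with
permutable congruences. The same holds if $L$ is required to be locally finite, or if
it is only required to have almost permutable congruences.
\end{main}

Relatively complemented, sectionally complemented, and atomistic lattices are all
congruence-splitting \cite{URP}, and congruence-splitting lattices have permutable
congruences \cite[Theorem~1.2]{TW}. We show that the last implication cannot be
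reversed even up to isomorphism of congruence lattices, and that Schmidt's condition
does not answer the second question.

\begin{main}\label{T:split}
There is a locally finite lattice $L$ of cardinality $\aleph_2$, with permutable
congruences, such that $\Conc L$ is not a weakly distributive image of $\Conc K$ for
any congruence-splitting lattice $K$. In particular:
\begin{enumerate}
\item $\Con L$ is not the congruence lattice of any relatively complemented,
sectionally complemented, or atomistic lattice.
\item $\Conc L$ does not satisfy Schmidt's condition.
\end{enumerate}
\end{main}

By \cite{GLW}, no smaller lattice has property (1).

The cubes that we construct for Theorem~\ref{T:cube} have bottom $\two$, their maps
preserve the unit, and seven of their eight vertices are Boolean. The eighth cannot be
made Boolean as well.

\begin{main}\label{T:bool}
For cubes of nontrivial finite Boolean semilattices with bottom $\two$ and
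unit-preserving maps, the existence of a lifting by lattices with permutable
congruences is decidable in time polynomial in the number of atoms. If such a lifting
exists, then a finite one exists.
\end{main}

The proof of Theorem~\ref{T:cube} runs as follows. Permutability places finite Boolean
lattices inside any lifting, and the cube can demand that every equation satisfied by
one pair of them be satisfied by another pair (Section~\ref{S:Scheme}). As long as the
cube is Boolean, such demands have a distributive solution whenever they have a
solution (Section~\ref{S:Bool}). The main step is to escape distributivity: with the
help of an $18$-element lattice, we force four elements to be pairwise complementary
(Sections \ref{S:Basic} and~\ref{S:Model}). That configuration controls the relative
position of two subspaces of a vector space, which is enough to encode the word problem
for semigroups (Sections \ref{S:Prog} and~\ref{S:Word}).

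\section{Liftings and weak liftings}\label{S:Lift}

A lattice has \emph{permutable congruences} if $\alpha\beta=\beta\alpha$ for all its
congruences $\alpha$, $\beta$, and \emph{almost permutable congruences} if
$\alpha\jj\beta=\alpha\beta\cup\beta\alpha$. We use the following standard facts
freely, see \cite{Grat}. The functor $\Conc$ preserves finite products and directed
unions of lattices, and both operations preserve permutability of congruences. Every
finite lattice embeds into a finite simple lattice. Finite lattices have the
amalgamation property~\cite{Jons}.

We index cubes by the subsets $p$ of $\set{0,1,2}$. The vertices of a cube $\DD$ of
\jz-semilattices are written $S_\es$, $S_i$, $S_{ij}$, $S_{012}$, and its maps
$\varphi_{pq}\colon S_p\to S_q$. A \emph{lifting} of $\DD$ is a cube of lattices whose
image under $\Conc$ is isomorphic to $\DD$.

A \emph{point} of a finite lattice $K$ is a homomorphism from $K$ onto $\two$. For a
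set $A$ of points, with complement $A^{\mathrm c}$, we put
\[
\alpha_A=\bigcap\setm{\ker\chi}{\chi\in A^{\mathrm c}}.
\]
The kernels of distinct points are distinct coatoms of the distributive lattice
$\Con K$. Hence $\alpha_A\jj\alpha_B=\alpha_{A\cup B}$, and
$\alpha_A\jj\alpha_{A^{\mathrm c}}=1$.

For maps $f\colon A\to H$ and $g\colon B\to H$ into a lattice, the \emph{type}
$\tp(f,g)$ is the set of all equations, between lattice terms with letters from the
disjoint union of $A$ and $B$, that hold in $H$ under $f$ and $g$. The type of a pair
of maps into a product is the intersection of the types of its components.

\begin{definition}
A \emph{linkage} consists of the following data.
\begin{enumerate}
\item Nontrivial finite lattices $K_0$, $K_1$, $K_2$ with permutable congruences.
\item For each pair $\set{i,j}$, a finite set $T_{ij}$ of \emph{links}. Each
$t\in T_{ij}$ carries congruences $\ker_it\ne1$ of $K_i$ and $\ker_jt\neq1$ of $K_j$.
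\item A finite set $U$ of \emph{triangles}. Each $u\in U$ has three nonempty
\emph{sides} $u_{ij}\subseteq T_{ij}$, and for $\set{i,j,k}=\set{0,1,2}$,
\[
\bigcap_{t\in u_{ij}}\ker_it=\bigcap_{t\in u_{ik}}\ker_it.
\]
This congruence is denoted by $\ker_iu$.
\end{enumerate}
The \emph{cube of the linkage} has vertices $S_\es=\two$, $S_i=\Con K_i$,
$S_{ij}=\PP(T_{ij})$, and $S_{012}=\PP(U)$. Its maps are $1\mapsto1$ at the bottom,
and then
\[
\alpha\mapsto\setm{t\in T_{ij}}{\alpha\nsubseteq\ker_it},\qquad
A\mapsto\setm{u\in U}{A\cap u_{ij}\ne\es}.
\]
\end{definition}

These maps preserve $\jj$, $0$, and $1$. The cube commutes, because both paths from
$S_i$ to the top send $\alpha$ to $\setm{u}{\alpha\nsubseteq\ker_iu}$. For the rest of
this section, $\DD$ is the cube of a linkage.

\begin{lemma}\label{L:complete}
Suppose that we are given finite lattices $Q_t$ and $P_u$, for all links $t\in T_{ij}$
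and triangles $u$, with homomorphisms $g_{t,i}\colon K_i\to Q_t$,
$g_{t,j}\colon K_j\to Q_t$, and $g_{u,i}\colon K_i\to P_u$ \textup($i<3$\textup).
Suppose that $\ker g_{t,i}=\ker_it$, $\ker g_{t,j}=\ker_jt$, and
\begin{equation}\label{Eq:side}
\tp(g_{u,i},g_{u,j})=\bigcap_{t\in u_{ij}}\tp(g_{t,i},g_{t,j})
\end{equation}
for every side of every triangle. Then $\DD$ has a lifting by finite lattices with
permutable congruences.
\end{lemma}

\begin{proof}
After enlarging them, we may assume that the $Q_t$ are simple. By \eqref{Eq:side}, the
images of $K_i$ and $K_j$ generate isomorphic sublattices in $P_u$ and in
$\prod_{t\in u_{ij}}Q_t$. Amalgamate these two lattices over that sublattice. Do this
for the three sides of $u$ in turn, and embed the result into a finite simple lattice,
which we call $P_u$ again. Now each $\prod_{t\in u_{ij}}Q_t$ embeds into $P_u$,
compatibly with the maps from $K_i$ and $K_j$.

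We obtain a commutative cube with vertices $\two$, $K_i$, $\prod_{t\in T_{ij}}Q_t$, and
$\prod_uP_u$, where $\two$ is mapped to the bounds of the $K_i$. (If $t\in T_{ij}$, the
bounds of $K_i$ and $K_j$ have the same images in $Q_t$ provided that the given maps
preserve bounds. We include this in the hypothesis; it holds in both applications.)
A finite product of simple lattices has permutable congruences, and these correspond to
the sets of factors. A congruence $\alpha$ of $K_i$ collapses the factor $Q_t$ exactly
when $\alpha\nsubseteq\ker_it$, and the factor $Q_t$ collapses $P_u$ exactly when
$t\in u_{ij}$. So this cube lifts $\DD$.
\end{proof}

For the negative results we need much less than a lifting. The following notion uses
semilattice-valued distances, as in \cite{RTW}.

\begin{definition}
A \emph{weak lifting} of $\DD$ is a cube of bounded lattices $F_p$ and
$\set{0,1}$-homomorphisms $f_{pq}$, with maps $\delta_p\colon F_p\times F_p\to S_p$,
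such that $\delta_\es(0,1)=1$ and the following hold.
\begin{itemize}
\item[(W1)] For each $\alpha\in S_p$, the relation $\delta_p(x,y)\le\alpha$ is a
congruence of $F_p$. We denote the quotient by $F_p/\alpha$.
\item[(W2)] $\delta_q(f_{pq}x,f_{pq}y)=\varphi_{pq}\delta_p(x,y)$, for $p\subseteq q$
and $x,y\in F_p$.
\item[(W3)] For each $i$, every set $A$ of points of $K_i$ has a \emph{witness}, that
is, an element $x\in F_i$ with $\delta_i(0,x)\le\alpha_A$ and
$\delta_i(x,1)\le\alpha_{A^{\mathrm c}}$.
\end{itemize}
\end{definition}

Thus a witness of $A$ equals $1$ in $F_i/\ker\chi$ for $\chi\in A$, and equals $0$
there for $\chi\notin A$. Note that $0\ne1$ in $F_i/\alpha$ whenever $\alpha\ne1$.

Given a weak lifting, we put $Q_t=F_{ij}/(T_{ij}\setminus\set t)$ and
$P_u=F_{012}/(U\setminus\set u)$. The following statements are immediate from (W2).
\begin{itemize}
\item[(W4)] The maps of the cube induce embeddings $F_i/\ker_it\to Q_t$ and
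$F_i/\ker_iu\to P_u$.
\item[(W5)] Two elements of $F_{ij}$ are equal in $P_u$ if and only if they are equal
in $Q_t$ for all $t\in u_{ij}$.
\end{itemize}

The \emph{double} $\DD^{(2)}$ of $\DD$ has at $p$ the power of $S_p$ indexed by the
maps $\varepsilon\colon p\to\set{0,1}$. Its map from $p$ to $q$ sends
$(a_\varepsilon)$ to $(\varphi_{pq}a_{\varepsilon|p})$.

\begin{lemma}\label{L:double}\hfill
\begin{enumerate}
\item If $\DD$ has a lifting by finite lattices with permutable congruences, then so
does $\DD^{(2)}$.
\item If $\DD$ has a lifting by lattices with permutable congruences, or $\DD^{(2)}$
has a lifting by lattices with almost permutable congruences, then $\DD$ has a weak
lifting.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take the double of the lifting. For (2), choose $a<b$ in the bottom lattice of
the lifting, and let $F_p$ be the interval between the images of $a$ and $b$ at~$p$. An
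element $x$ that satisfies the two inequalities of (W3) can always be moved into this
interval, by replacing it with $(x\jj a)\mm b$.

In the first case, put $\delta_p(x,y)=\Theta(x,y)$, the principal congruence. Then (W1)
and (W2) are clear, and (W3) holds because $\alpha_A\alpha_{A^{\mathrm c}}=1$.

In the second case, each $\varepsilon\in\set{0,1}^3$ gives maps
$\delta_p(x,y)=\Theta(x,y)_{\varepsilon|p}$ satisfying (W1) and (W2). Whether (W3)
holds at $i$ depends only on $\varepsilon_i$. Suppose that $A$ has no witness for
$\varepsilon_i=0$ and that $B$ has none for $\varepsilon_i=1$. The congruences
\begin{equation}\label{Eq:two}
\alpha=(\alpha_A,\alpha_{B^{\mathrm c}}),\qquad\beta=(\alpha_{A^{\mathrm c}},\alpha_B)
\end{equation}
join to $1$. But the pair of bounds of $F_i$ lies neither in $\alpha\beta$, by the
choice of $A$, nor in $\beta\alpha$, by the choice of $B$. This is a contradiction, so
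some $\varepsilon$ satisfies (W3).
\end{proof}

\section{From cubes to semilattices of cardinality $\aleph_2$}\label{S:Cond}

The construction of this section is an instance of the \emph{condensates} of
P.~Gillibert and F.~Wehrung \cite{Gill,GW}. The use of Kuratowski's theorem follows
\cite{NonMeas,PTW}. We give direct proofs.

Let $\Omega$ be a set and let $\infty\notin\Omega$. For
$z\in(\Omega\cup\set\infty)^3$, put $p(z)=\setm{i}{z_i\ne\infty}$. For
$J\subseteq\Omega$, let $z^J$ be obtained from $z$ by replacing the entries outside $J$
with~$\infty$. For a cube $\DD$, we say that $J$ \emph{supports} a family
$a\in\prod_zS_{p(z)}$ if
\[
a_z=\varphi_{p(z^J),p(z)}(a_{z^J}),\quad\text{for all }z.
\]
Every superset of a support is a support. We denote by $\DD[\Omega]$ the semilattice of
all families with a finite support. The families supported by a finite set $J$ form a
copy of the finite product of the $S_{p(z)}$, for $z\in(J\cup\set\infty)^3$, and
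$\DD[\Omega]$ is the directed union of these products.

\begin{lemma}\label{L:condpos}
If $\DD$ is the cube of a linkage and has a lifting by finite lattices with permutable
congruences, then $\DD[\omega_2]\cong\Conc L$ for a locally finite lattice $L$ of
cardinality $\aleph_2$ with permutable congruences.
\end{lemma}

\begin{proof}
Apply the same construction to the lifting. It involves only finite products and a
directed union.
\end{proof}

A \jz-homomorphism $\mu$ between distributive semilattices is \emph{weakly
distributive} if $\mu(\theta)\le\alpha\jj\beta$ implies
$\theta\le\theta_1\jj\theta_2$ for some $\theta_1$, $\theta_2$ with
$\mu(\theta_1)\le\alpha$ and $\mu(\theta_2)\le\beta$. A lattice is
\emph{congruence-splitting} if, whenever $a\le y$ and
$\Theta(a,y)=\theta_1\jj\theta_2$, there are $x_1,x_2\in[a,y]$ with $y=x_1\jj x_2$ and
$\Theta(a,x_k)\subseteq\theta_k$.

\begin{lemma}\label{L:condneg}
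Let $\DD$ be the cube of a linkage, let $L$ be a lattice with almost permutable
congruences, and let $\mu\colon\Conc L\to\DD[\omega_2]$ be surjective and weakly
distributive. Then $\DD$ has a weak lifting.

Suppose, in addition, that $L$ is congruence-splitting and that $\pi_1,\dots,\pi_4$ are
distinct points of $K_2$. Then the weak lifting can be chosen with witnesses $x_1$,
$x_2$, $y_3$, $y_4$ of $\set{\pi_1}$, $\set{\pi_2}$, $\set{\pi_1,\pi_2,\pi_4}$,
$\set{\pi_1,\pi_2,\pi_3}$, respectively, such that
\begin{equation}\label{Eq:split}
\delta_2(y_3\mm y_4,x_1\jj x_2)=0.
\end{equation}
\end{lemma}

\begin{proof}
Put $\delta(x,y)=\mu\Theta(x,y)$. Since $\mu$ is onto, there are $a<b$ in $L$ such that
$\delta(a,b)$ has component $1$ at $(\infty,\infty,\infty)$. For $i<3$ and
$\xi<\omega_2$, let $z(i,\xi)$ be the triple with $\xi$ in place $i$ and $\infty$
elsewhere. Call $\xi$ \emph{bad at $i$} if (W3) fails at $i$ for the lattice $[a,b]$
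with the distance $\delta(x,y)_{z(i,\xi)}$.

At most one ordinal is bad at $i$. Indeed, suppose that $\xi\neq\eta$ are bad, because
of sets $A$ and $B$. Define $\alpha$ and $\beta$, supported by $\set{\xi,\eta}$, by
\eqref{Eq:two} at $z(i,\xi)$ and $z(i,\eta)$, and as $1$ at the other triples over
$\set{\xi,\eta,\infty}$. Then $\alpha\jj\beta=1$. So
$\Theta(a,b)\le\theta_1\jj\theta_2$ with $\mu(\theta_1)\le\alpha$ and
$\mu(\theta_2)\le\beta$, while $(a,b)\notin\theta_1\theta_2\cup\theta_2\theta_1$, a
contradiction.

Let $\Omega$ be the set of ordinals below $\omega_2$ that are bad at no $i$, and choose
witnesses $x^\xi_{i,A}\in[a,b]$ for all $\xi\in\Omega$. Let $F$ be the free bounded
lattice on letters $x_{i,A}$, and let $F_p$ be its $\set{0,1}$-sublattice generated by
the letters with $i\in p$. Each $\xi\in\Omega^3$ defines an evaluation
$\ev_\xi\colon F\to[a,b]$, by $x_{i,A}\mapsto x_{i,A}^{\xi_i}$.

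Write $F$ as an increasing union of finite sets $G_n$, and fix $n$. For distinct
$\eta,\zeta\in\Omega$, let $\Psi(\set{\eta,\zeta})$ be a finite set that contains
$\eta$ and $\zeta$ and supports $\delta(\ev_\xi x,\ev_\xi y)$ for all $x,y\in G_n$ and
$\xi\in\set{\eta,\zeta}^3$. Kuratowski's theorem \cite{Kura} states that for any map
assigning finite sets to the two-element subsets of a set of cardinality $\aleph_2$,
there are three elements none of which belongs to the value at the other two. Let
$\xi=(\xi_0,\xi_1,\xi_2)$ be such a triple for $\Psi$. Let $\xi|p$ agree with $\xi$ on
$p$ and be $\infty$ elsewhere, and put
\[
\delta_p^n(x,y)=\delta(\ev_\xi x,\ev_\xi y)_{\xi|p},\quad\text{for }x,y\in F_p.
\]
These maps satisfy (W1), (W3), and $\delta^n_\es(0,1)=1$. Let $x,y\in F_p\cap G_n$ and
let $q=p\cup\set k$ with $k\notin p$. The value $J$ of $\Psi$ at the two entries of
$\xi$ other than $\xi_k$ supports $\delta(\ev_\xi x,\ev_\xi y)$, and
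$(\xi|q)^J=\xi|p$. Hence (W2) holds for elements of $G_n$. As the $S_p$ are finite, the
$\delta_p^n$ have pointwise limits along a nonprincipal ultrafilter, and these limits
form a weak lifting.

For the last statement, we choose the witnesses more carefully. Fix $\xi\in\Omega$,
take witnesses $y_3$ and $y_4$ at $z(2,\xi)$, and put $y=y_3\mm y_4$. Then $y$ is a
witness of $\set{\pi_1,\pi_2}$, so
$\delta(a,y)_{z(2,\xi)}\le\alpha_{\set{\pi_1}}\jj\alpha_{\set{\pi_2}}$. By weak
distributivity, $\Theta(a,y)\le\theta_1\jj\theta_2$ with
$\mu(\theta_k)_{z(2,\xi)}\le\alpha_{\set{\pi_k}}$. Splitting along the congruences
$\theta_k\cap\Theta(a,y)$ gives $y=x_1\jj x_2$, where $x_k$ is congruent to $a$ at
every point except $\pi_k$. At $\pi_k$ it is then congruent to $y$, thus to $b$. So
$x_k$ is a witness of $\set{\pi_k}$, and this choice yields \eqref{Eq:split}.
\end{proof}

\section{Cubes of Boolean semilattices}\label{S:Bool}

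The cubes of Theorem~\ref{T:bool} are cubes of linkages in which the $K_i$ are Boolean:
take $K_i=S_i$, and take the atoms of $S_{ij}$ and $S_{012}$ as links and triangles.
Fix such a linkage, with cube $\DD$.

Consider families $(R_t)$, where $R_t$, for $t\in T_{ij}$, is a set of pairs
$(\chi,\psi)$ of points of $K_i$ and $K_j$ with $\ker_it\subseteq\ker\chi$ and
$\ker_jt\subseteq\ker\psi$. Put $R_{u,ij}=\bigcup_{t\in u_{ij}}R_t$, and let $\Delta_u$
be the set of triples of points whose three pairs belong to the respective $R_{u,ij}$.
We call the family \emph{consistent} if the following hold.
\begin{itemize}
\item[(C1)] Every point of $K_i$ whose kernel contains $\ker_it$ occurs in $R_t$, and
likewise for $K_j$.
\item[(C2)] Each $\Delta_u$ projects onto each of the three sets $R_{u,ij}$.
\end{itemize}
This is a form of path consistency \cite{Mont}. Its necessity comes from the triangle
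inequality used in \cite[Section~4]{TW}.

\begin{theorem}
The following are equivalent:
\begin{enumerate}
\item $\DD$ has a lifting by finite lattices with permutable congruences.
\item $\DD$ has a lifting by lattices with permutable congruences.
\item There is a consistent family.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) is trivial.

(2)$\Rightarrow$(3) Take a weak lifting. The kernels of the points of $K_i$ meet to
zero, so the witnesses form a copy of $K_i$ in $F_i/0$. By (W4), we get maps
$K_i\to Q_t$ with kernel $\ker_it$. For a point $\chi$, let $e_\chi$ be the atom with
$\chi(e_\chi)=1$, and let $e'_\chi$ be its complement. Put
\[
R_t=\setm{(\chi,\psi)}{e_\chi\nleq e'_\psi\text{ or }e_\psi\nleq e'_\chi
\text{ in }Q_t}.
\]
If $\ker_it\nsubseteq\ker\chi$, then $e_\chi=0$ and $e'_\chi=1$ in $Q_t$, so $\chi$
does not occur in $R_t$. Otherwise $e_\chi\ne0=\bigwedge_\psi e'_\psi$, so it does
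occur. This gives (C1).

By (W5), $R_{u,ij}$ is described by the same formula in $P_u$. Suppose that
$e_\chi\nleq e'_\psi$ in $P_u$, and let $A$ be the set of points $\omega$ of the third
lattice with $e_\chi\nleq e'_\omega$. Then
\[
e_\chi\le\bigwedge_{\omega\notin A}e'_\omega=\bigvee_{\omega\in A}e_\omega,
\]
so $e_\omega\nleq e'_\psi$ for some $\omega\in A$. The points $\chi$, $\psi$, $\omega$
form an element of $\Delta_u$.

(3)$\Rightarrow$(1) Take $Q_t=\two^{R_t}$ and $P_u=\two^{\Delta_u}$, with the
evaluation maps. The kernels are correct by (C1). By (C2), both sides of
\eqref{Eq:side} equal the intersection of the $\tp(\chi,\psi)$ over $R_{u,ij}$. Apply
Lemma~\ref{L:complete}.
\end{proof}

The largest family satisfying (C2) is found by starting with all admissible pairs and
repeatedly deleting those that violate (C2). It then suffices to test (C1) on it. This
proves Theorem~\ref{T:bool}.

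\section{The cube of a scheme}\label{S:Scheme}

Let $N$ be the $18$-element lattice obtained from $\PP(\set{1,2,3,4})$ by doubling, in
the sense of A.~Day \cite{Day}, the elements $\set{1,2}$ and $\set{3,4}$. Thus each of
these two sets $E$ is replaced by a chain $E^-<E^+$. Let
$\pi\colon N\to\PP(\set{1,2,3,4})$ be the collapsing homomorphism, with coordinates
$\pi_1,\dots,\pi_4$.

\begin{lemma}
The lattice $N$ has permutable congruences, and its points are $\pi_1,\dots,\pi_4$.
\end{lemma}

\begin{proof}
A congruence that is not contained in $\ker\pi$ identifies some atom with~$0$. By
symmetry, say $\set1\equiv0$. Then
\[
\set{1,2}^+=\set{1,2,3}\mm\set{1,2,4}\equiv\set{2,3}\mm\set{2,4}=\set2,
\qquad\set{3,4}^-\equiv\set{1,3,4},
\]
so the congruence contains $\ker\pi$. Hence every congruence is comparable with
$\ker\pi$. Those above it permute because the quotient is Boolean. Those below it
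permute because $\ker\pi$ has just two nontrivial classes, each with two elements. The
description of the points follows.
\end{proof}

We now set up a language for prescribing inclusions between types.

A \emph{block} is either a nontrivial finite Boolean lattice or $N$. A \emph{site} $X$
is a name together with three blocks $B_0^X$, $B_1^X$, $B_2^X$, of which the first two
are Boolean. A \emph{port} of $X$, of \emph{sort} $B$ and \emph{index} $k$, is a
$\set{0,1}$-homomorphism $h\colon B\to B_k^X$, where either both blocks are Boolean or
$h=\id_N$. A \emph{view} of sort $(B,B')$, where $B$ is Boolean, is a pair consisting
of
\begin{itemize}
\item[(a)] two ports of one site, of sorts $B$ and $B'$, with distinct indices; or
\item[(b)] a point of $B$ and a point of $B'$; or
\item[(c)] a point of $B$ and $\id_N$, if $B'=N$.
\end{itemize}
Views of kinds (b) and (c) are \emph{constant}. A \emph{rule} is an expression
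\[
\nu_1,\dots,\nu_m\vdash\nu_0,
\]
where the $\nu_k$ are views of one sort. We require that the kernels of the first
components of the \emph{premises} $\nu_1,\dots,\nu_m$ meet to zero, and likewise for
the second components. A \emph{scheme} is a finite set of sites with a finite set of
rules.

\begin{definition}
An \emph{interpretation} of a scheme consists of a bounded lattice $\tN$, a surjective
homomorphism $\tpi\colon\tN\to\PP(\set{1,2,3,4})$, and, for each site $X$, a bounded
lattice $H_X$ with $\set{0,1}$-embeddings of the three blocks of $X$. Here and in all
views, $N$ is read as $\tN$ and $\pi_k$ as $\tpi_k$.

Each view then becomes a pair of maps into $H_X$, $\two$, or $\tN$, so it has a type.
The interpretation is a \emph{model} if
$\tp(\nu_1)\cap\dots\cap\tp(\nu_m)\subseteq\tp(\nu_0)$ for every rule. A model is
\emph{standard} if $(\tN,\tpi)=(N,\pi)$ and all $H_X$ are finite.
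\end{definition}

So a rule says that every equation true in all its premises is true in its conclusion.

\begin{proposition}\label{P:scheme}
From a scheme $\Sch$ one can compute a linkage, with $K_0$ and $K_1$ Boolean and
$K_2=K_0\times N$, whose cube $\DD(\Sch)$ has the following properties.
\begin{enumerate}
\item If $\Sch$ has a standard model, then $\DD(\Sch)$ has a lifting by finite lattices
with permutable congruences.
\item Every weak lifting of $\DD(\Sch)$ yields a model of $\Sch$. In this model, $\tN$
is a sublattice of a quotient of $F_2/0$, and a witness in $F_2$ of a set $A$ gives an
element of $\tN$ whose image under $\tpi$ is $\setm{k}{\pi_k\in A}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $K_0=K_1$ be the product of all Boolean blocks that occur in $\Sch$, in a site or
in the sort of a rule, and let $K_2=K_0\times N$. We call these blocks the
\emph{factors} of $K_i$, and we write $\kappa_B$ for the kernel of the projection onto
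the factor $B$.

For $i<j$, let $T_{ij}$ be a copy of the set of all views of sort $(B,B')$, with $B$ a
factor of $K_i$ and $B'$ a factor of $K_j$. We say that the two components of such a
link \emph{stand at} $i$ and $j$. The congruences of a link are the kernels of its
components, composed with the projections. There are two kinds of triangles.

\emph{Site triangles.} Take a site $X$ and ports $h_0$, $h_1$, $h_2$ of $X$, the sort
of $h_i$ being a factor of $K_i$. If $h_i$ and $h_j$ have distinct indices, the side
$u_{ij}$ is $\set{(h_i,h_j)}$. If they have the same index $k$, then $B_k^X$ is
Boolean, and $u_{ij}$ consists of the views $(\chi h_i,\chi h_j)$, for all points
$\chi$ of $B_k^X$. In either case the side gives at $i$ the kernel of $h_i$. We denote
by $u_X$ the triangle in which $h_i$ is the identity of $B_i^X$, for all $i$.

\emph{Rule triangles.} For a rule $\nu_1,\dots,\nu_m\vdash\nu_0$ of sort $(B,B')$, put
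\[
u_{01}=\setm{(\chi,\chi)}{\chi\text{ a point of }B},\quad
u_{02}=\set{\nu_1,\dots,\nu_m},\quad u_{12}=\set{\nu_0,\dots,\nu_m}.
\]
Here the sides give the congruences $\kappa_B$, $\kappa_B$, $\kappa_{B'}$. So we have
defined a linkage.

(1) Let $Q_t$ be the lattice in which the view $t$ is interpreted. For a site triangle,
take $P_u=H_X$ with the three ports. For a rule triangle, let $P_u$ be the product of
the lattices in which the premises are interpreted, and use the same map from $B$ at
$0$ and at $1$. Then \eqref{Eq:side} holds. For the side $u_{12}$ of a rule triangle,
it expresses that the rule is satisfied. Apply Lemma~\ref{L:complete}.

(2) For a factor $B$ of $K_i$, consider the sublattice of $F_i/\kappa_B$ formed by the
elements that equal $0$ or $1$ in $F_i/\ker\chi$, for every point $\chi$ of $B$. By
(W3), all patterns of zeros and ones occur. If $B$ is Boolean, then $\kappa_B$ is the
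meet of these kernels, so the sublattice is a copy of $B$. If $B=N$, we call it $\tN$,
and the patterns define $\tpi$.

By (W4), the two blocks of a link $t$ now map to $Q_t$. Let $\theta(t)$ be the type of
this pair of maps. By (W5), the type in $P_u$ of the blocks standing at $i$ and $j$ is
$\bigcap_{t\in u_{ij}}\theta(t)$. Put $H_X=P_{u_X}$. By (W4), this is an
interpretation of $\Sch$. Call a link $t$ \emph{correct} if $\theta(t)$ is the type of
the view $t$ in this interpretation. We claim that all links are correct.

Constant links are correct by (W4), and the links of $u_X$ are correct by definition.
Suppose that $t$ has a port $h\colon B\to B_k^X$ of Boolean sort standing at $i$, and a
port $g$ standing at $j$. Let $t^\circ$ be the link with the identity of $B_k^X$
standing at the third place $i'$, and with $g$ at $j$. These three ports define a site
triangle $u$ with sides $\set t$, $\set{t^\circ}$, and a side of constant links. The
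constant side shows that in $P_u$, the map at $i$ is the map at $i'$ composed with $h$.
Therefore,
\[
\text{if }t^\circ\text{ is correct, then }t\text{ is correct.}
\]
With $h=\id$, this lets us move a Boolean identity port to the vacant place. Starting
from the links of $u_X$, such moves reach all links made of two identity ports. One
further application covers the links with one identity port, and another covers all
links. The claim is proved.

In a rule triangle, the side $u_{01}$ shows that the two copies of $B$ coincide
in~$P_u$. So the sides $u_{02}$ and $u_{12}$ give the same type, which means that the
rule holds.
\end{proof}

\section{The basic scheme, $\Sch_0$}\label{S:Basic}

We write $x'$ for the complement of $x$ in a Boolean block. The Boolean lattice
$\two^{n+1}$ is freely generated by an $n$-element chain. For $x_1\le\dots\le x_n$ in a
Boolean block of a site, $\pt{x_1,\dots,x_n}$ denotes the port that sends this chain to
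$x_1,\dots,x_n$. If all entries are the symbols $0$ and $1$, it denotes the
corresponding point of $\two^{n+1}$.

The scheme $\Sch_0$ has five sites. The site $Y$ has the blocks $\set{0,b,b',1}$,
$\set{0,c,c',1}$, and $N$. For $1\le j\le4$, the site $X_j$ has the blocks
$\set{0,b_j,b'_j,1}$, the Boolean lattice with atoms $w_{j1}$, $w_{j2}$, $w'_j$, and
$N$. Thus $w_j=w_{j1}\jj w_{j2}$. The rules are the following:
\begin{align}
(\pt0,\id_N),\ (\pt1,\pi_k)\ (\text{all }k\ne j)&\vdash(\pt{w_{ji}},\id_N)
&&(i=1,2),\tag{B1}\\
(\pt0,\pt0),\ (\pt0,\pt1),\ (\pt1,\pt1)&\vdash(\pt{b_j},\pt{w_j}),\tag{B2}\\
(\pt{b_j},\id_N)&\vdash(\pt c,\id_N)&&(j=1,2),\tag{B3}\\
(\pt{b_j},\id_N)&\vdash(\pt b,\id_N)&&(j=3,4),\tag{B4}\\
(\pt b,\pt c)&\vdash(\pt x,\pt y),\tag{B5}
\end{align}
where $x\in\set{b,b'}$ and $y\in\set{c,c'}$ in (B5).

\begin{lemma}\label{L:M4}
The following hold in every model of $\Sch_0$.
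\begin{enumerate}
\item The elements $b$, $b'$, $c$, $c'$ are pairwise complementary in $H_Y$. So they
are the atoms of a copy of $M_4$, the six-element lattice of length two.
\item If $x_1,x_2,y_3,y_4\in\tN$ have images $\set1$, $\set2$, $\set{1,2,4}$,
$\set{1,2,3}$ under $\tpi$, then $y_3\mm y_4\nleq x_1\jj x_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x,y\in\tN$, where $\tpi(x)\subseteq\set j$ and $\tpi(y)$ contains all $k\neq j$.
The inequalities $w_{ji}\le y$ and $x\le w'_{ji}$ hold in the premises of (B1), thus in
$H_{X_j}$. Hence $w_j\le y$ and $x\le w'_j$. By (B2), $b_j\le w_j$ and $w'_j\le b'_j$.
By (B3) and (B4), we get in $H_Y$
\begin{equation}\label{Eq:sandwich}
c\le y\text{ and }x\le c'\quad(j=1,2),\qquad b\le y\text{ and }x\le b'\quad(j=3,4).
\end{equation}
For each $j$, choose $x_j$ and $y_j$ whose images are $\set j$ and its complement. The
image of $\bigwedge_jy_j$ is empty and that of $\bigvee_jx_j$ is full, so
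\eqref{Eq:sandwich} applies to these two elements as well. Thus
\[
b\mm c\le\bigwedge\nolimits_jy_j\le b',\qquad b\le\bigvee\nolimits_jx_j\le b'\jj c'.
\]
It follows that $b\mm c=0$ and $b'\jj c'=1$, and (B5) gives (1). If (2) failed, then
\eqref{Eq:sandwich} would give $b\le y_3\mm y_4\le x_1\jj x_2\le c'$, contrary to (1).
\end{proof}

\begin{remark}
The detour through $w_j$ is necessary. For $j=4$, the rule (B1) implies
$w_{4i}\mm y_3\le x_1\jj x_2$. If $b$ satisfied this inequality, we would get
$b\le c'$, and there would be no model. The inequality need not pass to the join
$w_{41}\jj w_{42}$, and the next section exploits this.
\end{remark}

\section{A standard model of $\Sch_0$}\label{S:Model}

\begin{proposition}\label{P:model}
The scheme $\Sch_0$ has a standard model.
\end{proposition}

\begin{proof}
We construct one finite lattice that serves for all five sites. Let $Z$ be a subset of
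a finite bounded poset that contains the bounds. We call $Z$ \emph{regular} if, for
every element $q$ of the poset, $Z$ has a largest element below $q$ and a least element
above $q$. Equivalently, $Z$ is a lattice whose joins and meets are suprema and infima
in the whole poset. A regular subset is a $\set{0,1}$-sublattice of the MacNeille
completion.

\smallskip
\emph{Step 1: a poset $R$.} Complementation of sets, with $+$ and $-$ exchanged, is an
order-reversing involution $z\mapsto z'$ of $N$. For $1\le j\le4$, let $A_j$ be the
complement of $\set j$. Let $E_j$ be the one of $\set{1,2}$, $\set{3,4}$ that omits
$j$, and write $A_j=E_j\cup\set{j^*}$. Put
\[
C_j=\PP(A_j)\times\PP(A_j)\times N.
\]
We identify $z\in N$ with $(\bar z,\bar z,z)\in C_j$, where $\bar z=\pi(z)\cap A_j$.
The involution extends to $C_j$ componentwise. It preserves the $\set{0,1}$-sublattices
\begin{gather*}
N_{j1}=\setm{(S,\bar z,z)}{S\subseteq A_j,\ z\in N},\qquad
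N_{j2}=\setm{(\bar z,S,z)}{S\subseteq A_j,\ z\in N},\\
W_j=\set{\es,A_j}\times\set{\es,A_j}\times\set{0,1}.
\end{gather*}
Put $w_{j1}=(A_j,\es,0)$, $w_{j2}=(\es,A_j,0)$, and $w_j=(A_j,A_j,0)$. Let $R_j$ be the
subposet $N_{j1}\cup N_{j2}\cup W_j$ of $C_j$. Its only elements outside
$N_{j1}\cup N_{j2}$ are $w_j$ and~$w'_j$.

Let $R$ be the amalgam of the four posets $R_j$ over $N$: for $x\in R_j$ and $y\in R_k$
with $j\ne k$, we have $x\le y$ if and only if $x\le z\le y$ for some $z\in N$. The
involution acts on $R$. The sets $N_{ji}$ and $W_j$ are regular in $R$. Indeed, the
condition is clear for $q\in R_j$. For $q\notin R_j$, the elements of $R_j$ below $q$
are those below the largest element of $N$ under $q$, and dually. We write
${\uparrow}x$ and ${\downarrow}x$ for principal up-sets and down-sets \emph{in $R$}.
From the definitions,
\begin{equation}\label{Eq:w}
\begin{aligned}
{\uparrow}w_j&=\set{w_j}\cup{\uparrow}A_j,\\
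{\downarrow}w_j&=\set{w_j}\cup\setm{(S,\es,0),\,(\es,S,0)\in R_j}{S\subseteq A_j},
\end{aligned}
\end{equation}
and dually for $w'_j$.

\smallskip
\emph{Step 2: twelve new elements.} Adjoin to $R$ elements $b$, $b'$, $c$, $c'$, and
$d_j$, $d'_j$ for $1\le j\le4$, and extend the involution as the notation suggests.
Put $b_1=b_2=c$ and $b_3=b_4=b$. In $R_j$, put $s_{j1}=(\set{j^*},\es,0)$ and
$s_{j2}=(\es,\set{j^*},0)$. Place the new elements between $0$ and $1$, and impose the
relations
\[
b_j<E_j^+,\quad b_j<w_j,\quad b_j<d'_j,\quad s_{ji}<d_j<w_j\quad(i=1,2),
\]
together with their duals under the involution. Let $\overline R$ be the resulting set,
with the transitive closure of these relations and of the order of $R$.

This adds no comparabilities within $R$, since $s_{ji}<w_j$ already holds. Since
$s'_{ji}\ge E_j^+$, every element of $R$ obtained by going up from a new element is
some $w_j$ or lies above some $E_j^+$. Dually, every element of $R$ obtained by going
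down from a new element is some $w'_k$ or lies below some $E_k^-$. By \eqref{Eq:w}, no
element of the first kind lies below one of the second kind. So no chain leads from a
new element through $R$ to a new element. Hence $\overline R$ is a poset, described by
the following table and its dual:
\begin{equation}\label{Eq:table}
\begin{array}{c|c|c}
&\text{strict lower bounds}&\text{strict upper bounds}\\ \hline
b_j&0&{\uparrow}E_j^+\cup\set{w_j,w_{j^*},d'_j,d'_{j^*}}\rule{0pt}{12pt}\\
d_j&0,\ s_{j1},\ s_{j2}&{\uparrow}A_j\cup\set{w_j,b'_j}\rule{0pt}{12pt}
\end{array}
\end{equation}

\smallskip
\emph{Step 3: regular subsets of $\overline R$.} We show that the sets $N_{ki}$, $W_k$,
\[
D_j=\set{0,\,b_j,d_j,w'_j,\,b'_j,d'_j,w_j,\,1},\quad\text{and}\quad
M=\set{0,b,b',c,c',1}
\]
are regular in $\overline R$. They are closed under the involution, so it suffices to
deal with joins.

Let $Z$ be $N_{ki}$ or $W_k$. We need a largest element of $Z$ below each new
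element~$q$. For $q=b_j$, it is $0$. For $q=d_j$, observe that $Z$ contains at most one
of $s_{j1}$, $s_{j2}$. For $q=d'_j$, the elements of $R$ below $q$ form
${\downarrow}w'_j$, so Step~1 applies. For $q=b'_j$, they form
${\downarrow}(E_j^+)'\cup\set{w'_j,w'_{j^*}}$. The set $N_{ki}$ contains neither $w'_j$
nor $w'_{j^*}$, so Step~1 applies to it. The set $W_k$ contains at most one of them,
and it meets ${\downarrow}(E_j^+)'$ only in $0$, because any element of $N$ above an
atom of $W_k$ lies above $A_k$.

By \eqref{Eq:table}, $D_j$ is a Boolean lattice with atoms $b_j$, $d_j$, $w'_j$. By
\eqref{Eq:w} and \eqref{Eq:table}, the common upper bounds of two atoms are as
follows.
\begin{itemize}
\item For $b_j$ and $d_j$, they form ${\uparrow}w_j$.
\item For $d_j$ and $w'_j$, they are $b'_j$ and $1$.
\item For $b_j$ and $w'_j$, they are $d'_j$ and the elements $(S,A_j,1)$, $(A_j,S,1)$
of $R_j$ with $S\supseteq E_j$. The latter are $s'_{j1}$, $s'_{j2}$, and $1$, which
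lie above $d'_j$.
\end{itemize}
As $b_j\nleq b'_j$, only $1$ lies above all three atoms. So $D_j$ is regular.

Finally, $b$, $b'$, $c$, $c'$ are pairwise incomparable, $b'$ and $c'$ are coatoms of
$\overline R$, and the only common upper bound of $b$ and $c$ is $1$. So $M$ is regular
and isomorphic to $M_4$.

\smallskip
\emph{Step 4: the rules.} Interpret every site in the MacNeille completion of
$\overline R$, using the elements just named. The sublattice $N_{ji}$ is isomorphic to
$\PP(A_j)\times N$, with $w_{ji}$, $w'_{ji}$, and $z\in N$ corresponding to $(A_j,0)$,
$(\es,1)$, and $(\bar z,z)$. This is the product of the premises of (B1), so (B1)
holds. The rule (B2) holds because $b_j\le w_j$ in the Boolean sublattice $D_j$. The
rules (B3) and (B4) hold trivially, and (B5) holds because $M\cong M_4$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:split}}]
Put $\DD=\DD(\Sch_0)$. By Propositions \ref{P:model} and~\ref{P:scheme} and
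Lemma~\ref{L:condpos}, $\DD[\omega_2]\cong\Conc L$ for a locally finite lattice $L$ of
cardinality $\aleph_2$ with permutable congruences. Suppose that this semilattice is a
weakly distributive image of $\Conc K$, with $K$ congruence-splitting. Then $K$ has
permutable congruences \cite[Theorem~1.2]{TW}, so Lemma~\ref{L:condneg} gives a weak
lifting that satisfies \eqref{Eq:split}. The model of $\Sch_0$ obtained from it
contradicts Lemma~\ref{L:M4}(2).

Statement (1) is a special case. As for (2), a semilattice that satisfies Schmidt's
condition is a weakly distributive image of a generalized Boolean lattice $K$. Such a
lattice is sectionally complemented, and $\Conc K\cong K$.
\end{proof}

\section{The scheme of a program}\label{S:Prog}

A view involves only two blocks, whereas we need to handle many elements in general
position. We shall store such elements in the form $(f_k\jj v')\mm v$, with $v$ in one
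Boolean block and all the $f_k$ in another. In an orthomodular lattice, this is the
Sasaki projection of $f_k$ to $v$.

\begin{definition}
A \emph{program} consists of a set $\set{1,\dots,n}$ of \emph{slots} and the following
finite data:
\begin{itemize}
\item \emph{gates} $(i,j,k,\circ)$, with $i$, $j$, $k$ distinct slots and
$\circ\in\set{\jj,\mm}$;
\item a \emph{zero slot} $k_0$ and a \emph{test slot} $k_1$;
\item \emph{substitutions} $(I,J)$, where $I$ and $J$ are tuples of the same length,
each made of distinct slots.
\end{itemize}
A tuple $g=(g_1,\dots,g_n)$ in a lattice with zero is \emph{admissible} if $g_{k_0}=0$
and $g_k=g_i\circ g_j$ for every gate. We write $g_I$ for the subtuple indexed by $I$.

A \emph{solution} is an admissible tuple $g$ such that $g_{k_1}\ne0$ and, for every
substitution $(I,J)$, every lattice equation satisfied by $g_I$ is satisfied by $g_J$.

A \emph{linear solution} is a finite set $\mathcal G$ of admissible tuples of subspaces
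of some $\mathbb Q^m$ with two properties. First, $0\neq g_{k_1}\ne\mathbb Q^m$ for
some $g\in\mathcal G$. Second, for every $g\in\mathcal G$ and every substitution
$(I,J)$, there is $g^*\in\mathcal G$ with $g^*_I=g_J$.
\end{definition}

\begin{proposition}\label{P:program}
From a program one can compute a scheme $\Sch$ such that:
\begin{enumerate}
\item If $\Sch$ has a model, then the program has a solution.
\item If the program has a linear solution, then $\Sch$ has a standard model.
\end{enumerate}
\end{proposition}

The rest of this section proves Proposition~\ref{P:program}.

\subsection{The scheme}
We add sites and rules to $\Sch_0$. The third block of each new site is the
\emph{register}, the Boolean lattice with atoms $f_0,\dots,f_n$. For a tuple $I$ of $l$
distinct slots, $\rho_I$ is the port that sends the atoms of $\two^{l+1}$, in order, to
the $f_k$ with $k$ in $I$ and to the complement of their join. For $e\le v$ in one of
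the first two blocks of a new site, $\mathrm{Read}(e,v,k)$ is the rule
\[
(\pt{b,b},\pt c),\ (\pt{0,1},\pt0),\ (\pt{0,0},\pt0),\ (\pt{0,0},\pt1)
\ \vdash\ (\pt{e,v},\pt{f_k}).
\]
Its first premise is a view of the site $Y$.

The \emph{main site} $Z$ has as first block $\two^3$, freely generated by a chain
$e<v$, and as second block $\two$. Its rules are $\mathrm{Read}(0,v,k_0)$,
$\mathrm{Read}(e,v,k_1)$, and
\begin{equation}\label{Eq:subst}
(\pt v,\rho_I)\vdash(\pt v,\rho_J),\quad\text{for each substitution }(I,J).
\end{equation}

Each gate $G=(i,j,k,\circ)$ gives a site, also called $G$. Its first block is $\two^4$,
freely generated by a chain $d<x<v$ if $\circ=\mm$, and $x<d<v$ if $\circ=\jj$. Its
second block is $\two^3$, freely generated by a chain $y<\bar v$. Its rules are
$\mathrm{Read}(x,v,i)$, $\mathrm{Read}(y,\bar v,j)$, $\mathrm{Read}(d,v,k)$, the rule
\begin{equation}\label{Eq:transfer}
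(\pt v,\id)_G\vdash(\pt v,\id)_Z,
\end{equation}
where $\id$ is the identity of the register and the subscript names the site, and the
\emph{gate rule}. The conclusion of the gate rule is the pair of identity ports of the
first two blocks of $G$. Its six premises send $(x,d,v;\,y,\bar v)$ to
\[
(0,0,0;\,0,0),\qquad
(\varepsilon,\varepsilon\circ\eta,1;\,\eta,1)\quad(\varepsilon,\eta\in\set{0,1}),
\qquad(b,\lambda,1;\,c,1),
\]
where $\lambda=0$ if $\circ=\mm$ and $\lambda=1$ if $\circ=\jj$. In each of these
rules, every atom of either sort has a nonzero image in some premise, as required.

\subsection{From a model to a solution}
Take a model. In each new site, put $g_k=(f_k\jj v')\mm v$. By Lemma~\ref{L:M4}(1), the
equation $(f_k\jj v')\mm v=e$ holds in all four premises of $\mathrm{Read}(e,v,k)$,
thus in its conclusion. Likewise, the gate rule gives $v=\bar v$, $v'=\bar v'$, and
$d=x\circ y$. Hence $g_k=g_i\circ g_j$ holds in $H_G$. It is an equation in $v$, $v'$,
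and the register, so by \eqref{Eq:transfer} it holds in $H_Z$.

In $H_Z$ we also have $g_{k_0}=0$ and $g_{k_1}=e\ne0$. Finally, \eqref{Eq:subst}
carries the equations of $g_I$ to $g_J$. This proves (1).

\subsection{From a linear solution to a standard model}
Call a triple $(\Pi,\Pi',\Pi'')$ of idempotent endomorphisms of a vector space $V$ a
\emph{$\circ$-triple} if there is a decomposition
\[
V=V_{00}\oplus V_{01}\oplus V_{10}\oplus V_{11}\oplus V_*
\]
into invariant subspaces with the following properties. On $V_{\varepsilon\eta}$, the
three maps are the scalars $\varepsilon$, $\eta$, $\varepsilon\circ\eta$. On $V_*$, the
images and kernels of $\Pi$ and $\Pi'$ are pairwise complementary, and $\Pi''$ is the
scalar $\lambda$ defined above.

The orthogonal projections onto subspaces $A$, $B$, and $A\circ B$ of $\mathbb Q^m$
form a $\circ$-triple. This is the usual decomposition for two subspaces, see
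\cite{Halm}. The $V_{\varepsilon\eta}$ are the intersections of $A$ or $A^\perp$ with
$B$ or $B^\perp$, and $V_*$ is the orthogonal complement of their sum. In $V_*$, the
four subspaces have zero pairwise intersections, so on taking orthogonal complements we
see that their pairwise sums are $V_*$.

Replace the subspaces of a linear solution by their orthogonal projections. Choose
bases for the finitely many subspaces involved in these decompositions, and reduce
modulo an odd prime $p$ so large that all matrices are $p$-integral and all relevant
nonzero entries and determinants remain nonzero. We obtain, on $V=\mathbb F_p^m$, a set
$\mathcal E$ of $n$-tuples $\Pi$ of idempotents such that:
\begin{itemize}
\item $\Pi_{k_0}=0$, and $(\Pi_i,\Pi_j,\Pi_k)$ is a $\circ$-triple for each gate;
\item $\Pi_{k_1}\ne0,1$ for some $\Pi\in\mathcal E$;
\item for each $\Pi\in\mathcal E$ and each substitution $(I,J)$, there is
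$\Pi^*\in\mathcal E$ with $\Pi^*_I=\Pi_J$.
\end{itemize}
For a gate $G=(i,j,k,\circ)$, let $\mathcal E_G\supseteq\mathcal E$ be the finite set
of all $n$-tuples of idempotents on $V$ in which $(\Pi_i,\Pi_j,\Pi_k)$ is a
$\circ$-triple.

The following construction imitates Naimark's dilation. Put $W=V^{n+2}$. For any
$n$-tuple $\Pi$ of idempotents, define $s\colon V\to W$ and $r\colon W\to V$ by
\begin{align*}
s(a)&=(\Pi_1a,\dots,\Pi_na,\,a,\,0),\\
r(a_1,\dots,a_n,a,\bar a)&=a+\bar a-\sum\nolimits_k\Pi_k(a_k-a).
\end{align*}
Then $rs=1$. Interpret $f_k$, for $k\ge1$, as the $k$-th summand of $W$, and $f_0$ as
the sum of the last two. A chain of commuting idempotents of $W$ generates a Boolean
algebra of idempotents, whose images form a $\set{0,1}$-sublattice of the subspace
lattice $\Sub W$. We interpret the other blocks in this way, by
\[
v,\bar v\mapsto sr,\qquad e\mapsto s\Pi_{k_1}r,\qquad
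x\mapsto s\Pi_ir,\qquad y\mapsto s\Pi_jr,\qquad d\mapsto s\Pi_kr.
\]
In particular, $v=\im s$ and $v'=\ker r$. Taking all tuples together, we put
\[
H_Z=(\Sub W)^{\mathcal E},\qquad H_G=(\Sub W)^{\mathcal E_G}.
\]
These lattices are finite. Every atom of every block is nonzero in them, because
$\Pi_{k_1}\ne0,1$ for some $\Pi\in\mathcal E$ and because $\mathcal E_G$ contains all
scalar $\circ$-triples. So the blocks are embedded. We interpret the sites of $\Sch_0$
by Proposition~\ref{P:model}.

The rule \eqref{Eq:transfer} holds since $\mathcal E\subseteq\mathcal E_G$. The gate
rule holds because $W$ is the direct sum of $\ker r$, the $s(V_{\varepsilon\eta})$, and
$s(V_*)$, and each nonzero summand has the type of a premise. The remaining rules
follow from two claims.

\begin{claim}
The type of $(\pt v,\rho_I)$ in the component $\Pi$ depends only on $\Pi_I$.
\end{claim}

\begin{proof}[Proof of Claim]
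For $k\notin I$, replace the coordinate $a_k$ by $t_k=a_k-\Pi_ka$, and replace $\bar a$
by $\hat a=\bar a-\sum_{k\notin I}\Pi_kt_k$. This change of coordinates fixes each
$f_k$ with $k\in I$ and preserves the sum of the remaining atoms. In the new
coordinates, $s$ has zero components at $\hat a$ and at the $t_k$, and
$r=a+\hat a-\sum_{k\in I}\Pi_k(a_k-a)$.
\end{proof}

So each component of the conclusion of \eqref{Eq:subst} has the type of a component of
its premise, and \eqref{Eq:subst} holds.

\begin{claim}
For any $\Pi$ and any slot $k$, the rule $\mathrm{Read}(e,v,k)$ holds in $\Sub W$ when
$e$ is interpreted by $s\Pi_kr$.
\end{claim}

\begin{proof}[Proof of Claim]
We decompose the conclusion as a direct sum of copies of the premises. Use the
coordinates of Claim~1 for $I=(k)$. The coordinates $t_l$, $l\ne k$, span a summand
contained in $v'\cap f'_k$, which has the type of $(\pt{0,0},\pt0)$. A basis of $V$
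made of eigenvectors of $\Pi_k$ splits the rest into three-dimensional summands, with
coordinates $(a_k,a,\hat a)$.

For the eigenvalue $0$, we have $e=0$, the line $v$ is spanned by $(0,1,0)$, and
$r=a+\hat a$. The lines spanned by $(0,1,0)$, $(0,1,-1)$, and $(1,0,0)$ give the
second, third, and fourth premise.

For the eigenvalue $1$, the line $e=v$ is spanned by $(1,1,0)$, and $r=2a+\hat a-a_k$.
The line spanned by $(0,1,-2)$ gives the third premise. As $p$ is odd, the plane
$\hat a=0$ is a complement of that line. In this plane, $v$, $v'$, $f_k$, $f'_k$ are
the four distinct lines spanned by $(1,1)$, $(2,1)$, $(1,0)$, $(0,1)$, which gives the
first premise.
\end{proof}

This completes the proof of Proposition~\ref{P:program}.

\section{Non-existence of an algorithm}\label{S:Word}

Consider semigroup quasi-identities
\[
\sigma\colon\qquad r_1=r'_1\ \&\ \cdots\ \&\ r_l=r'_l\ \Longrightarrow\ w=w',
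\]
where all words are nonempty words over a finite alphabet $\Sigma$. We use the
following theorem of Y.~Gurevich and H.~R. Lewis \cite{GuLe}, which builds on
\cite{Gure}: \emph{the set of quasi-identities that hold in all semigroups and the set
of those that fail in some finite semigroup are recursively inseparable.}

\begin{lemma}\label{L:word}
From $\sigma$ one can compute a program that has no solution if $\sigma$ holds in all
semigroups, and has a linear solution if $\sigma$ fails in a finite semigroup.
\end{lemma}

\begin{proof}
Take a new letter $h$, and slots $x$, $e_1$, $e_2$, $\Delta$, and $\gamma_a$ for
$a\in\Sigma\cup\set h$. As in von Neumann's coordinatization, we use the polynomials
\[
\Phi_a(z)=\bigl(((z\jj\gamma_a)\mm e_2)\jj\Delta\bigr)\mm e_1.
\]
For a word $u=a_1\cdots a_k$, put $\Phi_u=\Phi_{a_1}\circ\dots\circ\Phi_{a_k}$. For
each of the terms
\[
\Phi_a(x)\ (a\in\Sigma),\quad\Phi_{r_i}(x),\quad\Phi_{r'_i}(x),\quad
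\Phi_{hw}(x),\quad\Phi_{hw'}(x),
\]
add a sequence of gates that computes it. All these gates write to fresh slots, except
that the sequences for $\Phi_{r_i}(x)$ and $\Phi_{r'_i}(x)$ end in the same slot. The
zero slot is that of $\Phi_{hw}(x)$, and the test slot is that of $\Phi_{hw'}(x)$. Let
$I$ list $x$, $e_1$, $e_2$, $\Delta$, and the $\gamma_a$ with $a\in\Sigma$. Let $I_a$
be the same list with $x$ replaced by the slot of $\Phi_a(x)$. The substitutions are
the pairs $(I,I_a)$, for $a\in\Sigma$.

In a solution, $\Phi_{r_iu}(x)=\Phi_{r'_iu}(x)$ holds for the empty word $u$. If it
holds for $u$, then the substitution $(I,I_a)$ shows that it holds for $ua$. So the
maps $\Phi_a$, for $a\in\Sigma$, satisfy the premises of $\sigma$ on the set of all
$\Phi_u(x)$, where $u$ ranges over the words on $\Sigma$. If $\sigma$ holds in all
semigroups, then $\Phi_w(x)=\Phi_{w'}(x)$. The test slot then has value $0$, a
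contradiction.

Now suppose that $\sigma$ fails in a finite semigroup, under some assignment of the
letters. Adjoin an identity, to obtain a monoid $T$. In
$\mathbb Q^T\oplus\mathbb Q^T$, let $e_1$ and $e_2$ be the two summands and let
$\Delta$ be the diagonal. If $\gamma_a$ is the graph of a linear map $\ell$, then
$\Phi_a(A\oplus0)=\ell(A)\oplus0$ for every subspace $A$. For $a\in\Sigma$, we take for
$\ell$ the left multiplication by $a$.

For $t\in T$, define a tuple $g^t$ as follows. Put $x=\mathbb Qt\oplus0$. If $t\ne1$,
let $\gamma_h$ be the graph of the zero map. If $t=1$, let it be the graph of the map
that fixes the basis vector $w'$ and kills the others. The gates determine the
remaining slots, without conflict since $r_it=r'_it$. The zero slot has value $0$, as
$w\ne w'$ in $T$. The test slot of $g^1$ is a line, and $g^t_{I_a}=g^{at}_I$. So the
$g^t$ form a linear solution.
\end{proof}

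\begin{proof}[Proof of Theorems \textup{\ref{T:cube}} and \textup{\ref{T:object}}]
Lemma~\ref{L:word} and Propositions \ref{P:program} and~\ref{P:scheme} compute from
$\sigma$ the cube $\DD_\sigma$ of a linkage.

If $\sigma$ fails in a finite semigroup, then $\DD_\sigma$ has a lifting by finite
lattices with permutable congruences. By Lemma~\ref{L:double}, so does
$\DD_\sigma^{(2)}$. By Lemma~\ref{L:condpos}, $\DD_\sigma[\omega_2]$ is the congruence
semilattice of a locally finite lattice with permutable congruences.

If $\sigma$ holds in all semigroups, then $\DD_\sigma$ has no weak lifting. By
Lemma~\ref{L:double}, $\DD_\sigma^{(2)}$ has no lifting by lattices with almost
permutable congruences. By Lemma~\ref{L:condneg}, $\DD_\sigma[\omega_2]$ is not the
congruence semilattice of any such lattice.

A recursive set as in Theorem~\ref{T:cube}, or an algorithm as in
Theorem~\ref{T:object}, would therefore separate the two sets of Gurevich and Lewis.
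\end{proof}

\section{Open problems}

The scheme $\Sch_0$ excludes congruence-splitting lattices, so our method does not
reach the following question.

\begin{problem}
Is it decidable whether a cube of finite distributive \jz-semilattices has a lifting by
relatively complemented lattices? By sectionally complemented lattices?
\end{problem}

Theorem~\ref{T:bool} depends on the dimension being three.

\begin{problem}
Is there an integer $n$ such that liftability by lattices with permutable congruences
is undecidable for $\two^n$-indexed diagrams of finite \emph{Boolean} semilattices? Can
one take $n=4$?
\end{problem}

\end{document}
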